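\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{S}^1}
\newcommand{\conj}{\mathcal{C}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator*{\EE}{\mathbb{E}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On carries and Gowers norms of $q$-multiplicative sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Fan and Konieczny that every Gowers norm of a $q$-multiplicative sequence is bounded by a constant times a power of its $U^2$ norm. Both norms are compared with one explicit sum of squares, which measures how far the sequence is from a linear phase. The proof uses no inverse theorem, no recurrence for Gowers norms and no analysis of polynomial phases.
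\end{abstract}

\maketitle

\section{Introduction}

Fix an integer base $q\ge 2$ and let $\UU$ be the unit circle in $\CC$. We call $f\colon\NN_0\to\UU$ \emph{$q$-multiplicative} if $f(m+q^tn)=f(m)f(q^tn)$ whenever $t,n\ge0$ and $0\le m<q^t$. Writing $f_t(a):=f(aq^t)$, and $n^{(t)}$ for the digit of $n$ at position $t$ in base $q$, we then have $f(0)=1$ and
\begin{equation}\label{eq:digits}
f(n)=\prod_{t\ge0}f_t\big(n^{(t)}\big).
\end{equation}
Examples include the linear phases $e(n\alpha)$, where $e(x)=e^{2\pi ix}$, and the sequences $e(\tau s_q(n))$, where $s_q$ is the sum of digits. Exponential sums and mean values of such sequences were studied by Gelfond \cite{Gel68} and Delange \cite{Del72}, and their spectral measures by Coquet, Kamae and Mend\`es France \cite{CKMF77}.

The purpose of this note is to give a simple proof of the following result \cite[Theorem B]{FK19}. As in \cite{FK19}, the exponent and the implied constant depend only on $q$ and $s$.

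\begin{alphatheorem}[Fan--Konieczny]\label{thm:main}
For each $s\ge2$ there is $\kappa>0$ such that all $q$-multiplicative $f\colon\NN_0\to\UU$ and all $N\ge1$ satisfy
\[
\norm{f}_{U^s[N]}\ll\norm{f}_{U^2[N]}^{\kappa}.
\]
\end{alphatheorem}

The original proof combines an approximate recurrence for shifted Gowers averages, the $99\%$ inverse theorem, a rigidity theorem for $q$-multiplicative sequences close to polynomial phases, and a partition of the digit positions into intervals adapted to $f$. We know of no other proof. Later estimates concern automatic sequences \cite{BKM23} or sums of digits \cite{DMS21,Tou25,Jel25}, and do not cover arbitrary $q$-multiplicative sequences.

We avoid all four ingredients by working with the \emph{defects}
\[
\delta_t:=\max_{0\le a\le q}\abs{f_t(a)-f_t(1)^a},\qquad D_L:=\sum_{t<L}\delta_t^2 .
\]
The value $a=q$ is included, and it links consecutive positions because $f_t(q)=f_{t+1}(1)$. Thus all defects vanish exactly when $f$ is a linear phase. Theorem \ref{thm:main}, with $\kappa=c/C$, is immediate from the next statement.

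\begin{alphatheorem}\label{thm:defect}
For each $s\ge2$ there are $c,C>0$, depending only on $q$ and $s$, such that for all $q$-multiplicative $f\colon\NN_0\to\UU$, all $L\ge 0$ and all $q^L\le N<q^{L+1}$ we have
\[
\norm{f}_{U^s[N]}\ll\exp(-cD_L)\qquad\text{and}\qquad\norm{f}_{U^2[N]}\gg\exp(-CD_L).
\]
\end{alphatheorem}

Each bound rests on one observation. For the first, a fixed pattern of digits around position $t$ forces exactly one vertex of a parallelepiped to receive a carry at $t$, and averaging over a single digit then saves a factor $1-c\delta_t^2$. Patterns in disjoint windows occur independently, so the savings multiply. For the second, the arguments of $f(q^t)$ form an approximate orbit of $x\mapsto qx \bmod 1$, and a true orbit close to it gives a frequency with which $f$ correlates.

Several of the ideas come from earlier work. A carry at a single vertex occurs in Konieczny's treatment of the Thue--Morse sequence \cite[Section 2]{Kon19}. Jelinek \cite[Section 3]{Jel25} uses such configurations to gain a factor in each block of digits, in an induction for sum-of-digits functions; see also \cite[Chapter 5]{DMS21}. From \cite[Proposition 5.1]{FK19} we take the plan of comparing both norms with a common quantity, and the choice of the frequency from the top position downwards, with Parseval's identity at the bad positions. Shadowing by inverse branches is a standard device for expanding maps, and divergence of a series of squares is a classical type of criterion for pseudorandomness of digital sequences, cf.\ \cite{CKMF77}. Our contribution is to show that $D_L$ governs both norms, and to obtain the upper bound for every $N$ by a single conditioning.

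The proof is complete at the end of Section \ref{sec:lower} and relies on nothing beyond Parseval's identity and H\"older's inequality. In Section \ref{sec:appl} we recover the consequences for polynomial phases.

\subsection*{Notation}
We put $\NN_0=\{0,1,2,\dots\}$ and $[N]=\{0,\dots,N-1\}$. The symbol $\EE$ denotes an average, $\EE_{a<q}$ being the average over $[q]$, and $\norm{x}$ is the distance from $x$ to $\ZZ$. All constants, including those implied by $\ll$ and $\gg$, depend at most on $q$ and $s$ unless a subscript says otherwise.

\section{Background}

\subsection*{Parallelepipeds}
Fix $s\ge2$. The parallelepiped given by $\vec n=(n_0,\dots,n_s)\in\ZZ^{s+1}$ has vertices
\[
v_\omega=v_\omega(\vec n):=n_0+\omega_1n_1+\dots+\omega_sn_s,\qquad\omega\in\{0,1\}^s.
\]
Let $\Pi_s(N)$ be the set of those $\vec n$ whose vertices all lie in $[N]$. With $\conj$ denoting complex conjugation and $\abs{\omega}=\sum_i\omega_i$, the Gowers norm is given by
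\[
\norm{f}_{U^s[N]}^{2^s}=\EE_{\vec n\in\Pi_s(N)}\ \prod_{\omega}\conj^{\abs\omega}f(v_\omega).
\]
We need two standard facts, valid for any sequence $f$. The first passes to a range of $\vec n$ in which the digits can be made independent.

\begin{lemma}\label{lem:cyclic}
If $2N\le M\le q^2N$, then
\[
\norm{f}_{U^s[N]}^{2^s}\ll\Big|\EE_{\vec n\in[M]^{s+1}}\Phi(\vec n)\Big|,\quad\text{where }\ \Phi(\vec n):=\prod_\omega\conj^{\abs\omega}(1_{[N]}f)(v_\omega\bmod M).
\]
\end{lemma}

\begin{proof}
In an abelian group, a family indexed by $\{0,1\}^s$ is the family of vertices of a (unique) parallelepiped exactly when it satisfies the relation $x+y=z+w$ between the diagonals of each two-dimensional face. For elements of $[N]$, such a relation holds modulo $M$ if and only if it holds in $\ZZ$. Hence the sum of $\Phi$ over $[M]^{s+1}$ equals $\abs{\Pi_s(N)}\norm{f}_{U^s[N]}^{2^s}$. Finally, $\abs{\Pi_s(N)}\ge(N/(s+1))^{s+1}\gg M^{s+1}$.
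\end{proof}

\subsection*{Linear phases}
The second fact is that $U^2[N]$ controls exponential sums over initial segments of $[N]$.

\begin{lemma}\label{lem:holder}
If $K\le N$ and $\alpha\in\RR$, then $\big|\sum_{n<K}f(n)e(-n\alpha)\big|\ll N\norm{f}_{U^2[N]}$.
\end{lemma}

\begin{proof}
The sum equals $\int_0^1S(\alpha+\beta)G(\beta)\,d\beta$, where $S(\beta)=\sum_{n<N}f(n)e(-n\beta)$ and $G(\beta)=\sum_{n<K}e(n\beta)$. By orthogonality,
\[
\int_0^1\abs S^4=\abs{\Pi_2(N)}\norm f_{U^2[N]}^4\le N^3\norm f_{U^2[N]}^4.
\]
Since $\abs{G(\beta)}\le\min(N,1/\norm\beta)$, we also have $\int_0^1\abs G^{4/3}\ll N^{1/3}$. Now apply H\"older's inequality.
\end{proof}

\section{Isolated carries}\label{sec:upper}

In this section and the next, $f\colon\NN_0\to\UU$ is $q$-multiplicative. An isolated carry at position $t$ will produce one of the ratios
\[
z_t(a):=f_t(a+1)\overline{f_t(a)},\qquad a\in[q].
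\]
Put $\rho_t:=\abs{\EE_{a<q}z_t(a)}$. As $f_t(a)=z_t(0)\cdots z_t(a-1)$ and $f_t(1)=z_t(0)$, we have $\delta_t\le\sum_{a<q}\abs{z_t(a)-z_t(0)}$. Consequently,
\begin{equation}\label{eq:rho}
\delta_t^2\ll\EE_{a,b<q}\abs{z_t(a)-z_t(b)}^2=2(1-\rho_t^2)\le4(1-\rho_t).
\end{equation}

\begin{proposition}\label{prop:upper}
There is a constant $c>0$ such that $\norm f_{U^s[N]}\ll\exp(-cD_L)$ whenever $q^L\le N<q^{L+1}$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:cyclic} with $M=q^{L+2}$. Choose $\vec n\in[M]^{s+1}$ uniformly at random, so that the digits of $n_0,\dots,n_s$ are independent and uniform.

Let $k$ be the least integer with $q^k\ge s^2$. For each $t$ with $k\le t<L$, fix a digit $g_t\ne N^{(t+2)}$. Call $t$ \emph{marked} if in the window of positions $t-k,\dots,t+2$ the digits are as follows, the last $k$ of them being read as one number:
\[
\begin{array}{c|c|c|c|c}
\text{position}&t+2&t+1&t&t-1,\dots,t-k\\ \hline
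n_0&g_t&0&\text{arbitrary}&q^k-s^2\\
n_1,\dots,n_s&0&0&0&s
\end{array}
\]
This event has probability $\eta:=q^{1-(k+3)(s+1)}$ and does not involve the digit $a_t:=n_0^{(t)}$.

Suppose that $t$ is marked, and compute $v_\omega\bmod M$ by column addition. There are $\abs\omega+1$ summands, so the carry $r$ entering the window satisfies $0\le r\le\abs\omega$. The lowest $k$ columns of the window therefore add up to
\[
q^k-s^2+s\abs\omega+r.
\]
If $\abs\omega<s$, this is at most $q^k-s^2+(s+1)(s-1)=q^k-1$. If $\abs\omega=s$, it lies in $[q^k,2q^k)$. So the carry into position $t$ is $\epsilon_\omega=1$ for $\omega=(1,\dots,1)$ and $\epsilon_\omega=0$ for all other $\omega$. Positions $t+1,t$ of the sum then hold the two-digit number $a_t+\epsilon_\omega\le q$, position $t+2$ holds $g_t$, and no carry leaves the window.

It follows that changing $a_t$ alters $v_\omega\bmod M$ only at positions $t$ and $t+1$. This cannot affect whether $v_\omega\bmod M$ is less than $N$, since the two numbers differ at the higher position $t+2$. By \eqref{eq:digits}, $\Phi(\vec n)$ thus depends on $a_t$ only through the factor
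\begin{equation}\label{eq:factor}
\prod_\omega\conj^{\abs\omega}f_t(a_t+\epsilon_\omega)=\conj^sz_t(a_t),
\end{equation}
where we used that $\prod_\omega\conj^{\abs\omega}f_t(a_t)=1$.

Now let $R$ be a residue class modulo $k+3$ in $\{k,\dots,L-1\}$. Since $\delta_t\le2$, we may choose it so that
\begin{equation}\label{eq:class}
\sum_{t\in R}\delta_t^2\ge\frac{D_L-4k}{k+3}.
\end{equation}
The windows of the positions in $R$ are disjoint, so these positions are marked independently. Let $T\subset R$ be the set of marked ones, and condition on $T$ and on all digits of $\vec n$ other than the $a_t$ with $t\in T$. These $a_t$ remain independent and uniform. By \eqref{eq:factor}, $\Phi(\vec n)$ is a constant of modulus at most $1$ times $\prod_{t\in T}\conj^sz_t(a_t)$, so its conditional expectation has modulus at most $\prod_{t\in T}\rho_t$. Therefore
\[
\norm f_{U^s[N]}^{2^s}\ll\EE\prod_{t\in T}\rho_t=\prod_{t\in R}\big(1-\eta(1-\rho_t)\big)\le\exp\Big(-\eta\sum_{t\in R}(1-\rho_t)\Big),
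\]
and we conclude by \eqref{eq:rho} and \eqref{eq:class}.
\end{proof}

\section{Shadowing by a linear phase}\label{sec:lower}

For $\alpha\in\RR/\ZZ$, the factorisation \eqref{eq:digits} gives
\begin{equation}\label{eq:product}
P_L(\alpha):=\Big|\EE_{n<q^L}f(n)e(-n\alpha)\Big|=\prod_{t<L}\Big|\EE_{a<q}f_t(a)e(-aq^t\alpha)\Big|.
\end{equation}

\begin{proposition}\label{prop:lower}
There is a constant $C>0$ such that $\max_\alpha P_L(\alpha)\ge\exp(-CD_L)$ for all $L\ge0$.
\end{proposition}

\begin{proof}
Write $f_t(1)=e(\theta_t)$ with $\theta_t\in\RR/\ZZ$. Then $\abs{f_t(a)-e(a\theta_t)}\le\delta_t$ for $0\le a\le q$, and the case $a=q$ gives $\norm{\theta_{t+1}-q\theta_t}\le\delta_t$.

Starting from $\alpha_L:=\theta_L$, we choose $\alpha_{L-1},\dots,\alpha_0\in\RR/\ZZ$ in turn, each $\alpha_t$ being one of the $q$ solutions of $q\alpha_t=\alpha_{t+1}$. Put
\[
u_t:=\norm{\alpha_t-\theta_t},\qquad\varphi_t:=\Big|\EE_{a<q}f_t(a)e(-a\alpha_t)\Big|,
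\]
so that $P_L(\alpha_0)=\prod_{t<L}\varphi_t$. We claim that each choice can be made so that
\begin{equation}\label{eq:step}
u_t\le\tfrac12u_{t+1}+\delta_t\qquad\text{and}\qquad\varphi_t\gg1.
\end{equation}

If $\delta_t>1/2$, the first condition is automatic. By Parseval's identity on $\ZZ/q\ZZ$, the $q$ possible values of $\varphi_t^2$ add up to $1$, so some solution has $\varphi_t\ge q^{-1/2}$.

If $\delta_t\le1/2$, take a solution nearest to $\theta_t$. Then $qu_t=\norm{\alpha_{t+1}-q\theta_t}\le u_{t+1}+\delta_t$, which gives the first condition. Also $qu_t\le1/2$, whence
\[
\varphi_t\ge\Big|\EE_{a<q}e(au_t)\Big|-\delta_t=\frac{\sin(\pi qu_t)}{q\sin(\pi u_t)}-\delta_t\ge\frac2\pi-\frac12>0,
\]
the quotient being read as $1$ if $u_t=0$. This proves \eqref{eq:step}.

The first part of \eqref{eq:step} yields $u_t^2\le\frac12u_{t+1}^2+2\delta_t^2$. Summing over $t<L$ and using $u_L=0$, we get $\sum_{t<L}u_t^2\le4D_L$. Next,
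\[
1-\varphi_t\le1-\Re\EE_{a<q}f_t(a)e(-a\alpha_t)=\frac12\EE_{a<q}\abs{f_t(a)-e(a\alpha_t)}^2\le\frac12(\delta_t+2\pi qu_t)^2.
\]
By the second part of \eqref{eq:step}, it follows that
\[
\log\frac1{P_L(\alpha_0)}=\sum_{t<L}\log\frac1{\varphi_t}\le\sum_{t<L}\frac{1-\varphi_t}{\varphi_t}\ll\sum_{t<L}(\delta_t^2+u_t^2)\le5D_L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:defect}]
Let $q^L\le N<q^{L+1}$. Lemma \ref{lem:holder} with $K=q^L$ and Proposition \ref{prop:lower} give $\norm f_{U^2[N]}\gg\exp(-CD_L)$. Together with Proposition \ref{prop:upper} this is Theorem \ref{thm:defect}, and hence
\[
\norm f_{U^s[N]}\ll\exp(-cD_L)\ll\norm f_{U^2[N]}^{c/C}.\qedhere
\]
\end{proof}

\section{Applications}\label{sec:appl}

\subsection*{Oscillation and Gelfond type}
A sequence $f$ is \emph{oscillating of order $d$} if $\EE_{n<N}f(n)e(p(n))\to0$ for every $p\in\RR[x]$ of degree at most $d$. It is of \emph{Gelfond type of order $d$} if these averages are $O_{f,d}(N^{-\gamma})$ for some $\gamma>0$, uniformly in $p$. We use the standard consequence of the Cauchy--Schwarz inequality (see \cite{Tao12}) that
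\begin{equation}\label{eq:poly}
\Big|\EE_{n<N}f(n)e(p(n))\Big|\ll\norm f_{U^s[N]}\qquad\text{if }\deg p<s.
\end{equation}
The passage from order $1$ to all orders in the next statement is due to \cite{FK19}. The defects supply an explicit test for each property.

\begin{corollary}
Let $f\colon\NN_0\to\UU$ be $q$-multiplicative.
\begin{enumerate}
\item The sequence $f$ is oscillating of order $1$ if and only if $\sum_t\delta_t^2=\infty$. In that case $\norm f_{U^s[N]}\to0$ for every $s\ge2$, and $f$ is oscillating of all orders.
\item The sequence $f$ is of Gelfond type of order $1$ if and only if $\liminf_{L}D_L/L>0$. In that case each $\norm f_{U^s[N]}$ decays at least as fast as a negative power of $N$, and $f$ is of Gelfond type of all orders.
\end{enumerate}
\end{corollary}

\begin{proof}
In both parts, the condition on the defects implies all the other assertions, by Proposition \ref{prop:upper} and \eqref{eq:poly}.

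Conversely, let $f$ be oscillating of order $1$. By \eqref{eq:product}, the continuous functions $P_L$ on $\RR/\ZZ$ decrease pointwise to $0$. Dini's theorem makes the convergence uniform, and Proposition \ref{prop:lower} gives $D_L\to\infty$. If $f$ is of Gelfond type of order $1$, then $\max_\alpha P_L(\alpha)\ll_fq^{-\gamma L}$, and the same proposition gives $CD_L\ge\gamma L\log q-O_f(1)$.
\end{proof}

\subsection*{Sums of digits}
For $f(n)=e(\tau s_q(n))$, every defect equals $\abs{e(\tau)-e(q\tau)}$, which is at least $4\norm{(q-1)\tau}$. Proposition \ref{prop:upper} therefore gives
\[
\norm f_{U^s[N]}\ll N^{-c'\norm{(q-1)\tau}^2}
\]
with a constant $c'>0$, uniformly in $\tau\in\RR$. For bounds of this shape in more general numeration systems, see \cite{DMS21,Jel25}.

\end{document}
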